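\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\bh{{\bf h}}\def\bn{{\bf n}}\def\bm{{\bf m}}\def\bx{{\bf x}}
\def\bell{\boldsymbol{\ell}}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\fa{\mathfrak{a}}\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}\def\fp{\mathfrak{p}}\def\fq{\mathfrak{q}}

\begin{document}

\title{The symmetry groups of pp-waves for arbitrary teleparallel connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lie algebras of affine frame symmetries of four-dimensional pp-waves for all flat metric-compatible connections, with no ansatz for the frame. Near a generic point, a Lie algebra of Killing fields is the full symmetry algebra of some such connection, with one exception: the metric is a plane wave with non-zero Weyl tensor and the algebra contains its five-dimensional Heisenberg algebra. Every permitted algebra is also preserved by a connection with zero torsion scalar, for which the $F(T)$ field equations reduce to Einstein's. We obtain the exact maximal symmetry of every pp-wave, and for plane waves it generally exceeds the values reported previously. In five or more dimensions some vacuum plane waves escape the exception.
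\end{abstract}

\maketitle

\section{Introduction}

Exact gravitational waves allow a gravity theory to be examined beyond perturbation theory. In General Relativity (GR) the simplest are the pp-waves,
\begin{equation}\label{metric}
ds^2=-2\,du\,dv-2H(u,x,y)\,du^2+dx^2+dy^2 ,
\end{equation}
which are called plane waves when $H$ is quadratic in $(x,y)$. Their Killing vector fields (KVFs) were classified by Ehlers and Kundt in vacuum \cite{EK} and by Sippel and Goenner in general \cite{SG}, and further classes were added by Keane and Tupper \cite{KT}. Every plane wave has a five-dimensional Heisenberg algebra $\fh$ of KVFs, also known as the Carroll algebra without rotations \cite{DGHZ}.

In teleparallel gravity (TPG) the metric is accompanied by a flat, metric-compatible connection \cite{review}. A KVF is an \emph{affine frame symmetry} only if it preserves this connection too. Since the metric does not fix the connection, one must ask which isometries can be kept. Hohmann, J\"arv, Kr\v{s}\v{s}\'ak and Pfeifer expressed this condition through homomorphisms into the Lorentz algebra, and showed that the (anti-)de Sitter groups cannot be kept \cite{HJKP}. With non-zero torsion there are at most seven symmetries \cite{CHM}, and the Riemann--Cartan geometries with seven were classified in ref.~\cite{MHC}.

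The closest earlier work is that of Landry and McNutt \cite{LM}, who went through the Sippel--Goenner list in TPG. They report three symmetries for the general plane wave, four for the plane waves with six KVFs, and five for those with seven. They also exclude isotropy groups of dimension greater than one. Their proper coframes have $\bell=du$ and $\bm=M_0\,du+M_1(dx+i\,dy)$ with $M_1=1$. This restricts the connection, because a position-dependent boost or spin of a proper coframe changes the torsion while leaving the metric alone.

Here we solve the problem for all connections and all subalgebras of the Killing algebra, without relying on a list of isometry classes. There is exactly one obstruction: a plane wave with non-zero Weyl tensor cannot keep all of $\fh$. Every other subalgebra occurs as a full symmetry algebra (Theorem~\ref{main}). It follows that non-plane waves and conformally flat waves can keep all of their isometries. The remaining plane waves can keep four, or five when an explicit inequality holds (Theorem~\ref{max}). We use the homomorphism formulation of ref.~\cite{HJKP} throughout. The geometries with seven symmetries that appear below fall within the scope of ref.~\cite{MHC}, and are not claimed as new in themselves.

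Section~\ref{sec:TPG} collects the tools we need from TPG. Section~\ref{sec:structure} describes the KVFs and frames of a pp-wave and states the classification. Sections~\ref{sec:small} and~\ref{sec:iso} construct invariant connections and prove the obstruction. Section~\ref{sec:large} completes the proof, finds the largest symmetry groups and considers higher dimensions. A table in section~\ref{sec:concl} compares the results with ref.~\cite{LM}.

\section{Summary of teleparallel gravity}\label{sec:TPG}

\subsection{Proper frames and field equations}

Locally, a teleparallel connection is the same as a parallel null coframe $\bh$, called a \emph{proper} coframe, taken up to constant Lorentz transformations. Let $\Gamma^a{}_b$ be the Levi-Civita connection one-form in this coframe. The contorsion is $-\Gamma$, so up to a conventional sign the torsion scalar is
\begin{equation}\label{T}
T=(\Gamma^a{}_c\wedge\Gamma^{cb})(\bh_a,\bh_b).
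\end{equation}
When $T\equiv0$, the antisymmetric field equations of $F(T)$ gravity hold identically. If also $F(0)=0$ and $F_T(0)\neq0$, the symmetric ones are Einstein's equations with the coupling constant divided by $F_T(0)$ \cite{review,LM}.

\subsection{Symmetry methods}

A vector field $X$ preserves the metric and the connection if and only if $\mathcal L_X\bh=\lambda(X)\bh$ for a \emph{constant} $\lambda(X)\in\mathfrak{so}(1,3)$ \cite{HJKP}. On an algebra of symmetries,
\begin{equation}\label{hom}
\lambda([X,Y])=-[\lambda(X),\lambda(Y)] .
\end{equation}
Fix a reference coframe $\bh_0$ and define $\mu_X$ by $\mathcal L_X\bh_0=\mu_X\bh_0$ for each KVF $X$. For $\bh=\Lambda\bh_0$ the symmetry condition reads
\begin{equation}\label{sym}
X(\Lambda)=\lambda(X)\Lambda-\Lambda\mu_X .
\end{equation}
Our first lemma is a local form of the usual construction of invariant connections (cf.~\cite{Wang}).

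\begin{lem}\label{integrate}
Let $P$ be a Lie subgroup of the Lorentz group with Lie algebra $\fp$. Let $\fk$ be an algebra of KVFs, with $\fp$-valued $\mu_X$, whose orbits have constant dimension near a point. Let $\lambda:\fk\to\fp$ be linear and satisfy \eqref{hom}. Suppose a smooth $P$-valued function $\Lambda_0$ satisfies $\lambda(X)\Lambda_0(q)=\Lambda_0(q)\mu_X(q)$ whenever $X\in\fk$ vanishes at $q$. Then \eqref{sym} has a $P$-valued solution near that point.
\end{lem}

\begin{proof}
On the product of spacetime with $P$, lift $X$ to $\tilde X=X+(\lambda(X)\Lambda-\Lambda\mu_X)\cdot\partial_\Lambda$. The lift preserves brackets, by \eqref{hom} and the identity $\mu_{[X,Y]}=X(\mu_Y)-Y(\mu_X)-[\mu_X,\mu_Y]$. At $(q,\Lambda_0(q))$ the field $\tilde X$ vanishes whenever $X$ does. Hence the lifted orbit through this point projects locally diffeomorphically onto the orbit of $q$. As $q$ runs over a small transversal to the orbits, these lifted orbits sweep out the graph of a function $\Lambda$. All $\tilde X$ are tangent to the graph, which is \eqref{sym}.
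\end{proof}

The second lemma will be used to remove unwanted symmetries.

\begin{lem}\label{generic}
Let $\fg$ be the Killing algebra, $I$ a submersion to $\R^c$ with $c\geq1$, and $\mathcal R(q,Y,\lambda,t)$ a smooth real function. For large $L$ and almost every real polynomial $\Phi$ of degree at most $L$, the function $t=\Phi\circ I$ has the following property. If $Y\in\fg$ and $\lambda\in\mathfrak{so}(1,3)$ satisfy $Y(t)=\mathcal R(q,Y,\lambda,t)$ on an open set, then $dI(Y)=0$ there.
\end{lem}

\begin{proof}
Suppose the equation holds near $q$ and $dI(Y_q)\ne0$. Along the integral curve $\gamma$ of $Y$ through $q$ it is an ordinary differential equation, so the $L$-jet of $\Phi\circ I\circ\gamma$ is a smooth function of $(q,Y,\lambda,t(q))$. Since $I\circ\gamma$ is a regular curve, this imposes $L+1$ independent affine conditions on $\Phi$. The conditions depend on $\dim\fg+11$ parameters. For $L>\dim\fg+10$, the exceptional $\Phi$ therefore lie in the smooth image of a manifold of lower dimension than the space of polynomials.
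\end{proof}

\section{Structure of teleparallel pp-waves}\label{sec:structure}

\subsection{Killing vector fields}

Write $\bx=(x,y)$, $z=x+iy$ and $Z=\partial_v$, and let $J$ be the rotation by $\pi/2$. For $a\in\C^2$ put $\hat a=a_1+ia_2$. Dot products are bilinear, and a prime denotes $d/du$.

The curvature of \eqref{metric} is given by the $2\times2$ matrix $K=-(H_{,ij})$, and the Weyl tensor by its trace-free part. We take $H$ smooth and work on a connected coordinate domain with three properties:
\begin{itemize}
\item $K$ has no zeros;
\item the Weyl tensor is nowhere zero (type N) or identically zero (type O);
\item every local KVF extends to the domain.
\end{itemize}
Such domains cover an open dense subset of the non-flat region. The Killing algebra $\fg$ consists of the fields \cite{SG,KT}
\begin{equation}\label{KVF}
X=\xi\,\partial_u+\big(-\alpha v+f'\!\cdot\bx+e\big)\partial_v+(\omega J\bx+f)\cdot\partial_{\bx},\qquad \xi=\alpha u+\beta,
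\end{equation}
where $\alpha,\beta,\omega$ are constants, $f(u)\in\R^2$, $e(u)\in\R$, and
\begin{equation}\label{Killing}
X(H)+2\alpha H+f''\!\cdot\bx+e'=0 .
\end{equation}

\begin{lem}\label{isotropy}
A KVF with a zero has $\alpha=\beta=0$. In type N it also has $\omega=0$.
\end{lem}

\begin{proof}
Two transverse derivatives of \eqref{Killing} give
\begin{equation}\label{XK}
X(K)+\omega[K,J]+2\alpha K=0 .
\end{equation}
At a zero of $X$, multiply by $K$ and take the trace to get $\alpha\operatorname{tr}K^2=0$. Hence $\alpha=0$, and then $\beta=0$. What remains is $\omega[K,J]=0$, and $[K,J]\neq0$ in type N.
\end{proof}

Every isotropy algebra is therefore a subalgebra of $\mathfrak e(2)$. It is trivial, or spanned by a spin, by one null rotation or by two null rotations, or it is all of $\mathfrak e(2)$.

Let $\fn\subset\fg$ be the ideal $\alpha=\beta=\omega=0$. It satisfies $[\fn,\fn]\subset\R Z$ and $[\fn,Z]=0$, and $\fg$ is solvable. An element of $\fn$ is determined modulo $Z$ by $f$, and \eqref{Killing} gives
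\begin{equation}\label{Jacobi}
f''=Kf\quad\text{at every }\bx .
\end{equation}
For a subalgebra $\fk\subset\fg$, let $W$ be the space of all $f$ that come from $\fk\cap\fn$. Let $\rho$ be the rank of $f\mapsto f(u)$ on $W$, taken on an interval where this rank is constant. The null rotations in the isotropy of $\fk$ span a space of dimension at most $\dim W-\rho$.

\begin{lem}\label{rank}
(i) Two linearly independent solutions of \eqref{Jacobi} that are parallel at each point of an interval point along a constant direction. In particular, $\rho\le1$ implies $\dim W\le2$. (ii) If $\rho=2$, the metric is a plane wave.
\end{lem}

\begin{proof}
(i) Away from the isolated zeros of the first solution $f$, write the second as $\chi f$. Then $\chi''f+2\chi'f'=0$. Also $\chi'\ne0$, since otherwise the two solutions would have proportional Cauchy data. Hence $f'$ is parallel to $f$. The direction of $f$ does not change at a zero $u_0$, because $f/(u-u_0)$ has a non-zero limit there. (ii) Differentiating \eqref{Jacobi} gives $H_{,ijk}f_k=0$.
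\end{proof}

A wave of type O is also a plane wave, since a Hessian proportional to the identity is independent of $\bx$. For a plane wave we use coordinates in which $H=-\frac12\bx\cdot K(u)\bx$, and let $(v,\bx)$ range over $\R^3$. The solutions of \eqref{Jacobi} form a four-dimensional space $V$ with symplectic form $\sigma(f,\tilde f)=f\cdot\tilde f'-f'\cdot\tilde f$. The Heisenberg algebra $\fh=\fn$ is spanned by $Z$ and
\begin{equation}
X_f=f\cdot\partial_{\bx}+(f'\!\cdot\bx)\,\partial_v,\qquad [X_f,X_{\tilde f}]=\sigma(f,\tilde f)Z .
\end{equation}
We have $\fg=\fq\ltimes\fh$, where $\fq$ consists of the fields $D=\xi\partial_u-\alpha v\partial_v+\omega J\bx\cdot\partial_{\bx}$ that satisfy \eqref{XK}. They act by $[D,X_f]=X_{Df}$, where
\begin{equation}\label{Daction}
Df=\xi f'-\omega Jf,\qquad \sigma(Df,\tilde f)+\sigma(f,D\tilde f)=\alpha\,\sigma(f,\tilde f).
\end{equation}
If $\xi(u_0)=0$, then $D$ vanishes at $u=u_0$, $v=0$, $\bx=0$. By Lemma~\ref{isotropy}, $\xi$ therefore has no zeros unless $D$ is a pure rotation. Thus $\dim\fq\le1$ in type N. In type O, $\fq$ contains the rotation and has dimension 1 or 2.

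If $\dim W\ge3$, then $\sigma$ does not vanish on $W$, so $Z\in\fk$. In particular, $\dim W=4$ if and only if $\fk\supset\fh$.

\subsection{Adapted frames}

Take $\bh_0$ to be $\bell_0=du$, $\bn_0=dv+H\,du$, $\bm_0=dz$, so that $ds^2=-2\bell_0\bn_0+|\bm_0|^2$. Let $P$ be the group of Lorentz transformations generated by boosts, spins and null rotations about $\bell_0$. We call $\bh=\Lambda\bh_0$ \emph{adapted} if $\Lambda$ is $P$-valued. Explicitly,
\begin{equation}\label{frame}
\bell=\frac{du}{|A|},\qquad \bm=\frac{A\,dz+B\,du}{|A|},\qquad
\bn=|A|\,\bn_0+\frac{\operatorname{Re}(\bar BA\,dz)+\frac12|B|^2du}{|A|},
\end{equation}
with complex functions $A\ne0$ and $B$. Up to the normalisation of $\bm$, the coframes of ref.~\cite{LM} are those with $A=1$ and $B=B(u,x,y)$.

These transformations compose as the matrices $\left(\begin{smallmatrix}A&B\\0&1\end{smallmatrix}\right)$. We write $(\kappa,\nu)$ for the element $\left(\begin{smallmatrix}\kappa&\nu\\0&0\end{smallmatrix}\right)$ of $\fp$, so that null rotations have $\kappa=0$. From $\mathcal L_Xdu=\alpha\,du$ and $\mathcal L_Xdz=i\omega\,dz+\hat f'du$ we get $\mu_X=(i\omega-\alpha,\hat f')$. By \eqref{sym}, the KVF \eqref{KVF} is a symmetry of the proper coframe \eqref{frame} if and only if
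\begin{equation}\label{AB}
X(A)=(\kappa+\alpha-i\omega)A,\qquad X(B)+A\hat f'=\kappa B+\nu
\end{equation}
for some constants $\kappa=\kappa(X)$ and $\nu=\nu(X)$. Condition \eqref{hom} becomes
\begin{equation}\label{cocycle}
\kappa([X,Y])=0,\qquad \nu([X,Y])=\kappa(Y)\nu(X)-\kappa(X)\nu(Y).
\end{equation}

\begin{lem}\label{Tzero}
An adapted proper coframe with $A$ and $B$ independent of $v$ has $T=0$.
\end{lem}

\begin{proof}
Since $Z$ is parallel for the Levi-Civita connection, $\Gamma$ is $\fp$-valued. Since also $\mathcal L_Z\bh=0$, we have $\Gamma(Z)=0$. The two-form $\Gamma\wedge\Gamma$ takes values in $[\fp,\fp]$, which consists of null rotations. As bivectors these all have $Z$ as a factor. Every term of \eqref{T} therefore inserts $Z$ into $\Gamma\wedge\Gamma$, and vanishes.
\end{proof}

\subsection{The classification}

Call a subalgebra $\fk\subset\fg$ \emph{obstructed} if the metric is a plane wave of type N and $\fk\supset\fh$.

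\begin{thm}\label{main}
Let $\fk$ be any subalgebra of the Killing algebra of a pp-wave as above.
\begin{enumerate}
\item[(a)] If $\fk$ is obstructed, no teleparallel connection on any open set is invariant under $\fk$.
\item[(b)] If $\fk$ is not obstructed, then near each point of an open dense set there is a $\fk$-invariant teleparallel connection with an adapted proper coframe and $T=0$.
\item[(c)] If $\fk$ is not obstructed, then near each point of an open dense set there is a teleparallel connection whose symmetry algebra, on every connected open subset, is exactly $\fk$.
\end{enumerate}
\end{thm}

The subalgebra $\fk+\R Z$ has the same $W$ as $\fk$, so in proving (b) we may assume $Z\in\fk$. We will always obtain $\lambda(Z)=0$, and then $T=0$ follows from Lemma~\ref{Tzero}.

\section{Teleparallel pp-waves with small symmetry groups}\label{sec:small}

By Lemma~\ref{rank}, the following case includes the whole Killing algebra of every pp-wave that is not a plane wave.

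\begin{prop}\label{small}
Theorem~\ref{main}(b) holds in type N when $\dim W\le2$.
\end{prop}

\begin{proof}
If $\dim W=\rho$, the isotropy is trivial by Lemma~\ref{isotropy}, and Lemma~\ref{integrate} applies with $\lambda=0$.

Otherwise $\rho=1$ and $\dim W=2$. By Lemma~\ref{rank} we may rotate the coordinates so that $W=\{(\chi,0):\chi''=k\chi\}$ for some $k(u)$. Equation \eqref{Jacobi} gives $H_{,xx}=-k$ and $H_{,xy}=0$. The usual shift of $x$ by a function of $u$, compensated in $v$, removes the term linear in $x$ and leaves
\begin{equation}\label{split}
H=-\tfrac12k(u)x^2+h(u,y).
\end{equation}
The fields $X_\chi=\chi\partial_x+\chi'x\partial_v$ belong to $\fk$. For $X\in\fk$, the transverse part of $[X,X_\chi]$ is $(\xi\chi',-\omega\chi)$. This must lie in $W$, so $\omega=0$. The terms in $x^2$ and $x$ of \eqref{Killing} now give $\xi k'+2\alpha k=0$ and $f_1''=kf_1$. Hence $\fk$ is the vector space sum of $\{X_\chi\}$ and the subalgebra $\fk_1$ of fields with $f_1=0$. For $Y\in\fk_1$ we have $[Y,X_\chi]=X_{\xi\chi'}$.

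The solvable algebra $\fk_1$ acts by $\xi\,d/du$ on the complex solutions of $a''=ka$. By Lie's theorem there is a non-zero solution with $\xi a'=s(Y)a$ for all $Y\in\fk_1$. Define
\begin{equation}
\lambda(Y)=(s(Y)-\alpha,\,0),\qquad \lambda(X_\chi)=(0,\,a\chi'-a'\chi).
\end{equation}
Both $s$ and $\alpha$ vanish on commutators, and $\lambda(Z)=0$. Using $\xi a'=sa$ and its derivative $\xi ka=(s-\alpha)a'$, we find
\[
a(\xi\chi')'-a'\xi\chi'=(\alpha-s)(a\chi'-a'\chi).
\]
Thus \eqref{cocycle} holds. A field in $\fk$ that vanishes at $q$ has the form $X_\chi+cZ$ with $\chi=0$ at $q$, and so $\nu=a\chi'$ there. Lemma~\ref{integrate} now applies, away from the isolated zeros of $a$, with $\Lambda_0$ given by $A=a(u)$ and $B=0$.
\end{proof}

\begin{rem}
The family \eqref{split} contains classes 1i and B of ref.~\cite{KT}. The metrics with null rotation isotropy in ref.~\cite{LM} are the case $k=0$.
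\end{rem}

\section{Teleparallel plane waves with null rotation isotropy}\label{sec:iso}

We first show that null rotation isotropy forces the proper coframe to be adapted. This is why the obstruction applies to every connection.

\begin{lem}\label{adapt}
Let $\fm\subset\fn$ be an algebra of symmetries of a teleparallel connection on a coordinate box in a pp-wave. Suppose that at each point some non-zero element of $\fm$ vanishes. Then the connection has an adapted proper coframe. In any such coframe, $\kappa=0$ on $\fm$ and $\lambda=0$ on $[\fm,\fm]$.
\end{lem}

\begin{proof}
Choose the proper coframe $\Lambda\bh_0$ with $\Lambda=1$ at a point $q_0$. Let $X_q\in\fm$ be non-zero and vanish at $q$. Then $\mu_{X_q}(q)$ is a non-zero null rotation in $\fp$, and \eqref{sym} gives
\begin{equation}\label{conj}
\lambda(X_q)=\Lambda(q)\,\mu_{X_q}(q)\,\Lambda(q)^{-1}.
\end{equation}
Identify $\mathfrak{so}(1,3)$ with $\mathfrak{sl}(2,\C)$ so that $\fp$ is upper triangular. Then $E=\lambda(X_{q_0})$ is non-zero and strictly upper triangular. Let $Y\in\lambda(\fm)$. All double brackets vanish in $\fm$, so $[E,[E,Y]]=0$, and this makes $Y$ upper triangular. Then $[Y,[Y,E]]=4Y_{11}^2E=0$ makes $Y$ strictly upper triangular. Thus $\lambda(\fm)$ lies in the abelian algebra of null rotations in $\fp$.

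A non-zero null rotation fixes only one null direction, so \eqref{conj} gives $\Lambda(q)\in P$ for all $q$. Any other adapted proper coframe differs by a constant element of $P$, which does not affect the conclusions.
\end{proof}

For a plane wave and a subspace $W\subset V$, let $\fm_W$ be the span of $Z$ and the $X_f$ with $f\in W$. A three-dimensional $W$ is the $\sigma$-orthogonal complement $\phi^\perp$ of some non-zero $\phi\in V$.

\begin{prop}\label{planes}
Consider a plane wave of either type on a coordinate box.
\begin{enumerate}
\item[(i)] Let $W=\phi^\perp$, where $\phi$ has no zeros. The $\fm_W$-invariant teleparallel connections are exactly those with a proper coframe \eqref{frame} given by
\begin{equation}\label{G4}
A=-\frac{i\delta}{\hat\phi},\qquad B=w\cdot\bx+b(u),\qquad w=\frac{\hat\psi}{\hat\phi}\,\phi'-\psi' .
\end{equation}
Here $b$ is arbitrary, and $\psi\in V\otimes\C$ is any solution for which $\delta=\det(\phi,\psi)$ has no zeros.
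\item[(ii)] An $\fh$-invariant teleparallel connection exists if and only if $K=k(u)\mathbf 1$. These connections are exactly those given by
\begin{equation}\label{G5}
A=A(u)\ne0,\qquad A''=kA,\qquad B=-A'z+b(u).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $W=\phi^\perp$ or $W=V$. For each $u$ there is a non-zero $f\in W$ with $f(u)=0$, and $Z\in[\fm_W,\fm_W]$. By Lemma~\ref{adapt}, an invariant connection has an adapted proper coframe with $\kappa=0$ and $\nu(Z)=0$. Since $\sigma$ is non-degenerate, $\nu(X_f)=\sigma(\psi,f)$ for some $\psi\in V\otimes\C$. The fields in $\fm_W$ span the tangent spaces of the hypersurfaces $u=\text{const}$. So \eqref{AB} is equivalent to $A=A(u)$, $B_{,v}=0$ and
\begin{equation}\label{key}
f\cdot\partial_{\bx}B=\psi\cdot f'-\psi'\cdot f-A\hat f'\qquad\text{for all }f\in W .
\end{equation}

(i) At fixed $u$, the data $(f,f')$ range over all pairs with $\phi\cdot f'=\phi'\cdot f$. The pair $(0,J\phi)$ gives $\delta=iA\hat\phi$. With this value of $A$,
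\[
\psi\cdot a-A\hat a=(\hat\psi/\hat\phi)\,\phi\cdot a\qquad\text{for all }a\in\R^2,
\]
as one checks on the basis $\phi$, $J\phi$. Equation \eqref{key} becomes $f\cdot\partial_{\bx}B=w\cdot f$, which is \eqref{G4}.

(ii) Now $(f,f')$ is arbitrary, so \eqref{key} says that $\psi=(A,iA)$ and $\partial_{\bx}B=-\psi'$. The equation $\psi''=K\psi$ makes $(1,i)$ an eigenvector of the real symmetric matrix $K$. Hence $K=k\mathbf 1$ and $A''=kA$. Conversely, \eqref{G5} solves \eqref{key}. A solution $A$ whose real and imaginary parts are linearly independent has no zeros.
\end{proof}

Part (ii) proves Theorem~\ref{main}(a). We next add the KVFs that lie outside $\fh$.

\begin{prop}\label{typeO}
A field $D\in\fq$ is a symmetry of \eqref{G5} if and only if there are constants $s$ and $\nu$ with
\begin{equation}\label{Db}
\xi A'=sA,\qquad \xi b'=(s-\alpha+i\omega)b+\nu .
\end{equation}
In particular, the rotation is a symmetry if and only if $b$ is constant. Every wave of type O has a connection with $T=0$ that is invariant under all of $\fg$.
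\end{prop}

\begin{proof}
The first equation in \eqref{AB} says that $\xi A'=sA$ with $\kappa=s-\alpha+i\omega$. Then $\xi A''=(s-\alpha)A'$, so $D(A'z)=\kappa A'z$, and the second equation reduces to the condition on $b$. For the last claim take $b=0$. If $\dim\fq=1$, any $A$ in \eqref{G5} will do. If $\dim\fq=2$, let $A$ be an eigenvector of $\xi\,d/du$ on the complex solutions of $A''=kA$. It has no zeros because $\xi$ has none.
\end{proof}

\begin{lem}\label{extend}
Let $D\in\fq$ have $\xi\neq0$. Suppose that $D\phi=r\phi$ and $D\psi=s\psi+\varepsilon\phi$ for constants $r,s,\varepsilon$, and that $\delta\not\equiv0$. Then $\phi$ and $\delta$ have no zeros. For any $f_0\in V$, the function $b$ can be chosen so that $D+X_{f_0}$ is a symmetry of \eqref{G4}.
\end{lem}

\begin{proof}
By \eqref{Daction},
\[
\xi\hat\phi'=(r+i\omega)\hat\phi,\qquad \xi\hat\psi'=(s+i\omega)\hat\psi+\varepsilon\hat\phi,\qquad \xi\delta'=(r+s)\delta .
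\]
Hence $\phi$ and $\delta$ have no zeros. Also $\xi A'=(s-i\omega)A$, which is the first equation in \eqref{AB} with $\kappa=s-\alpha$. Differentiating the eigenvalue equations gives
\[
\xi\phi''=(r-\alpha+\omega J)\phi',\qquad \xi\psi''=(s-\alpha+\omega J)\psi'+\varepsilon\phi' .
\]
Together with $\xi(\hat\psi/\hat\phi)'=(s-r)\hat\psi/\hat\phi+\varepsilon$, these yield $\xi w'=(\kappa+\omega J)w$. Therefore $D(w\cdot\bx)=\kappa\,w\cdot\bx$. The second equation in \eqref{AB} reduces to $\xi b'+w\cdot f_0+A\hat f_0'=\kappa b+\nu$, a linear equation that can be solved for $b(u)$.
\end{proof}

\begin{prop}\label{three}
Theorem~\ref{main}(b) holds in type N when $\dim W=3$.
\end{prop}

\begin{proof}
Let $W=\phi^\perp$. If $\fk=\fm_W$, use Proposition~\ref{planes}(i). Otherwise $\fk=\fm_W+\R(D+X_{f_0})$ with $DW\subset W$, and \eqref{Daction} gives $D\phi=r\phi$. It suffices to find $\psi$ as in Lemma~\ref{extend}.

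If the direction of $\phi$ is not constant, let $\psi$ represent any eigenvector of $D$ on $(V\otimes\C)/\C\phi$. If $\delta$ vanished identically, Lemma~\ref{rank}(i) would make $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ multiples of $\phi$, a contradiction.

If the direction of $\phi$ is constant, take it to be the $x$-axis. Then $K$ is diagonal, and $D\phi=r\phi$ forces $\omega=0$. So $D$ preserves the complex solutions along the $y$-axis, and any eigenvector $\psi$ among these has $\delta\not\equiv0$.
\end{proof}

Propositions~\ref{small}, \ref{typeO} and~\ref{three} prove Theorem~\ref{main}(b).

\section{Full and largest symmetry groups}\label{sec:large}

\subsection{Realising a prescribed symmetry algebra}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Work where the orbit dimension and the isotropy type of $\fk$ are constant. We construct a $\fk$-invariant connection, and write $\fa\supset\fk$ for its symmetry algebra on an arbitrary small box. It suffices to show that $\fa$ is tangent to the orbits of $\fk$ and has the same isotropy at one point.

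If $\fk$ is intransitive, let $I$ be a submersion whose fibres are its orbits, and take $t=\Phi\circ I$ with $\Phi$ a generic polynomial, as in Lemma~\ref{generic}. We also use a consequence of Lemma~\ref{rank}: if the isotropy of $\fa$ contains two independent null rotations at every point, then $\fa\supset\fh$.

\emph{Case 1: trivial isotropy.} Lemma~\ref{integrate} gives an adapted coframe $\bh_*$ with $\lambda=0$. If $\fk$ is transitive, then by solvability it has a non-zero real linear form that vanishes on $[\fk,\fk]$. This defines a closed one-form $dt\neq0$ with $X(t)$ constant for each $X\in\fk$. Whether or not $\fk$ is transitive, put $\bh=\exp(tQ)\bh_*$, where $Q$ generates a null rotation about $\bn$. This defines a $\fk$-invariant connection, with $\lambda(X)=X(t)Q$.

The direction of $Z$ relative to $\bh$ is a point $\varpi$ of the celestial sphere, and it moves on a circle with parameter $t$. Any $Y\in\fa$ preserves the direction of $Z$, so $\varpi$ intertwines the flows of $Y$ and $\lambda(Y)$. Hence $Y(t)$ is a smooth function of $\lambda(Y)$ and $t$. In the intransitive case, Lemma~\ref{generic} then makes $Y$ tangent to the orbits.

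Where $dt\ne0$, the image of $d\varpi$ is a line, which no spin preserves. Null rotation isotropy on an open set would make $\varpi$ constant there, by Lemma~\ref{adapt}. So $\fa$ has trivial isotropy somewhere.

\emph{Case 2: spin isotropy.} The wave is of type O. Apply Lemma~\ref{integrate} with $\lambda(X)=(i\omega-\alpha,0)$. For $\Lambda_0$ take $A=1$ and $B=\hat f'/(i\omega)$, computed from the isotropy generator at each point. This gives an invariant connection with $A=1$ and some $B=B_*$. If $\fk$ is transitive, put $t=c\int du/\xi$, where $c\in\R$ and $\xi\ne0$ comes from $\fq$.

In both the transitive and intransitive cases $X(t)$ is constant for $X\in\fk$, so $(A,B)=(e^t,e^tB_*)$ again satisfies \eqref{AB}. In the intransitive case, the first equation in \eqref{AB} and Lemma~\ref{generic} make $\fa$ tangent to the orbits. A larger isotropy at all points would be $\mathfrak e(2)$. Then $\fa\supset\fh$, and $e^t$ would lie in the two-dimensional space of real solutions of $A''=kA$. This fails for almost every $\Phi$, and for all but at most two values of $c$.

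\emph{Case 3: one or two null rotations.} Start from an adapted coframe of an invariant connection. If $\fk$ is intransitive, note that $\kappa$ vanishes on commutators and on the isotropy. Integration along the orbits therefore gives a nowhere zero function $\eta$ with $X(\eta)=\kappa(X)\eta$. Replacing $B$ by $B+\eta t$ preserves \eqref{AB} for $\fk$. For $Y\in\fa$, the second equation in \eqref{AB} can be solved for $Y(t)$, so $\fa$ is tangent to the orbits by Lemma~\ref{generic}.

A larger isotropy at all points requires $\fa\supset\fh$. In type N this is excluded by part (a). In type O we choose the starting coframe according to $\dim W$.
\begin{itemize}
\item If $\dim W=2$, then $\rho=1$ and $W$ is not $J$-invariant. The elements of $\fk$ with $\xi=0$ then lie in $\fh$, so the orbits meet $u=\text{const}$ in two-dimensional surfaces. Thus $\fa\not\supset\fh$ for any choice.

\item If $\dim W=4$, then $\fk=\fh$ or $\fk=\fh+\R D$ with $\xi\ne0$. Use \eqref{G5}, with $b=\Phi(u)$ in the first case and a non-constant solution $b$ of \eqref{Db} in the second. The rotation is then not a symmetry.

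\item If $W=\phi^\perp$, then $\fk=\fm_W$ or $\fk=\fm_W+\R(D+X_{f_0})$ with $\xi\neq0$, and we use \eqref{G4}. By the proof of Proposition~\ref{planes}, $\fa\supset\fh$ would give $\psi\in(A,iA)+\C\phi$, and so $\hat\psi\in\C\hat\phi$. For $\fk=\fm_W$, a generic $\psi$ avoids this.

In the transitive case, $\hat\phi$ is an eigenvector of $\xi\,d/du$ on the complex solutions of $\chi''=k\chi$, with eigenvalue $r+i\omega$. If there is a second independent eigenvector $\chi$, take $\psi=(\chi,-i\chi)$. If not, the eigenvalue is real, $\omega=0$, and after a rotation $\phi=(\phi_1,0)$. We then take $\psi=(\chi,\phi_1)$, where $\chi$ is a solution independent of $\phi_1$, so that $\xi\chi'=r\chi+\varepsilon\phi_1$. Both choices satisfy the hypotheses of Lemma~\ref{extend} and have $\hat\psi\notin\C\hat\phi$.
\end{itemize}

\emph{Case 4: isotropy $\mathfrak e(2)$.} Now $\fk$ contains $\fh$ and the rotation. If $\fk=\fg$, use Proposition~\ref{typeO}. Otherwise $\dim\fk=6$ and $\dim\fg=7$. Take \eqref{G5} with $b=0$ and with $A$ not an eigenvector of $\xi\,d/du$. Such an $A$ exists because each eigenspace is one-dimensional.
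\end{proof}

\subsection{The largest symmetry group of each pp-wave}

Let $d$ be the largest dimension of the local symmetry algebra, over all teleparallel connections for a given metric.

For a plane wave of type N with $\dim\fg=6$, we can normalise $D$ and $u$ so that either $\xi=1$ and $\alpha=0$, or $\xi=u>0$ and $\alpha=1$. Put $\tau=u$ or $\tau=\ln u$, respectively. After a constant rotation, \eqref{XK} gives the known homogeneous plane waves \cite{SG,BO},
\begin{equation}\label{homog}
K=\xi^{-2}e^{\omega\tau J}\operatorname{diag}(k_1,k_2)\,e^{-\omega\tau J},\qquad k_1\ne k_2 .
\end{equation}
Set $a_j=k_j+\omega^2+\alpha^2/4$.

\begin{thm}\label{max}
If the pp-wave is not a plane wave, or is of type O, then $d=\dim\fg$. A plane wave of type N with $\dim\fg=5$ has $d=4$. The wave \eqref{homog} has $d=5$ if
\begin{equation}\label{crit}
a_1a_2\le0,\qquad\text{or}\qquad a_1,a_2>0\ \text{ and }\ |\sqrt{a_1}-\sqrt{a_2}|\ge2|\omega| ,
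\end{equation}
and $d=4$ otherwise. In all cases $d$ is attained by a connection with $T=0$.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, $d$ is the largest dimension of an unobstructed subalgebra, and it is attained with $T=0$. Only plane waves of type N need discussion. The largest proper subalgebras of $\fh$ are the $\fm_W$ with $W=\phi^\perp$, of dimension four. As $\dim\fq\le1$, we have $d\in\{4,5\}$. Moreover, $d=5$ exactly when some non-zero $D$ preserves some $\phi^\perp$, that is, when $D$ has a real eigenvector in $V$.

The solutions of $D\phi=r\phi$ are $\phi=e^{r\tau}e^{\omega\tau J}\phi_0$. With $p=r-\alpha/2$, the equation $\phi''=K\phi$ becomes
\[
\begin{pmatrix}p^2-a_1&-2\omega p\\ 2\omega p&p^2-a_2\end{pmatrix}\phi_0=0 .
\]
Hence $d=5$ if and only if
\begin{equation}
\Delta(p)=p^4-(a_1+a_2-4\omega^2)p^2+a_1a_2
\end{equation}
has a real root. If $a_1a_2\le0$, it has one. If $a_1a_2>0$, it has one exactly when $a_1+a_2-4\omega^2\ge2\sqrt{a_1a_2}$, which is the second alternative in \eqref{crit}.
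\end{proof}

In particular, no vacuum plane wave can keep all of its isometries, while every other vacuum pp-wave can. For a vacuum wave \eqref{homog} with $k_1=-k_2=k>0$,
\[
\Delta=(p^2+\omega^2-\alpha^2/4)^2+\alpha^2\omega^2-k^2 .
\]
So $d=5$ if and only if $k\ge\omega^2+\alpha^2/4$, or $|\omega|\le\alpha/2$ and $k\ge\alpha|\omega|$.

\begin{rem}
For plane waves, the maximal connections can be chosen regular on the whole $u$-interval. For $d\geq5$ this follows from Proposition~\ref{typeO} and Lemma~\ref{extend}. For $d=4$, the $\phi$ that have a zero form the image of a three-dimensional manifold in $V\cong\R^4$. For any other $\phi$, the $\psi$ for which $\delta$ has a zero form the image of a seven-dimensional manifold in $V\otimes\C\cong\R^8$. Almost every choice in \eqref{G4} is therefore regular.
\end{rem}

\begin{rem}
Two examples, both easily checked in \eqref{AB}, show that the choice $M_1=1$ in ref.~\cite{LM} loses symmetries even when $\bell=du$. The vacuum wave $H=\frac12(y^2-x^2)$ with
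\[
\bm=e^{iu}\big(dz+(y-x)\,du\big)
\]
has the five symmetries $\partial_u$, $\partial_v$, $X_{(e^u,0)}$, $X_{(0,\cos u)}$ and $X_{(0,\sin u)}$. The wave $H=\frac12(x^2+y^2)$ with $\bm=e^{iu}(dz-iz\,du)$ keeps all seven of its KVFs and has isotropy $\mathfrak e(2)$. The values listed in ref.~\cite{LM} for these classes are four and five.
\end{rem}

\subsection{Higher dimensions}

Now let $\bx\in\R^m$ and $H=-\frac12\bx\cdot K(u)\bx$, so that $\fh$ has dimension $2m+1$. In \eqref{frame}, $A$ becomes a conformal $m\times m$ matrix with scale factor $|A|$, and $B\in\R^m$.

\begin{prop}
A plane wave of dimension $m+2\ge4$ has an $\fh$-invariant teleparallel connection on a coordinate box if and only if
\begin{equation}\label{higher}
K=\frac{a''}{a}\,\mathbf 1+\frac{\Omega^2}{a^4}
\end{equation}
there, for a function $a(u)>0$ and a constant skew matrix $\Omega$. For every $m\ge3$ this class contains non-flat vacuum waves.
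\end{prop}

\begin{proof}
Grade the Lorentz algebra as $\mathfrak l_-\oplus\mathfrak{co}(m)\oplus\mathfrak l_+$, where $\mathfrak l_+$ consists of the null rotations in $\fp$. Given an invariant connection, normalise $\Lambda=1$ at one point, so that $\lambda(\fh)\supset\mathfrak l_+$ by \eqref{conj}. Let $Y=Y_-+Y_0+Y_+\in\lambda(\fh)$. Then $[E,[E,Y_-]]=0$ for all $E\in\mathfrak l_+$. This forces $Y_-=0$, since a non-zero $Y_-$ lies in an $\mathfrak{sl}(2,\R)$ triple with some $E$. Next, $[Y,[Y,E]]=0$ gives $Y_0^2=0$ on $\R^m$, and $Y_0=0$ because it is a normal matrix.

As in Lemma~\ref{adapt} and Proposition~\ref{planes}, it follows that the coframe is adapted, $A=A(u)$, and
\[
\nu(X_f)=Af'+C(u)f,\qquad C=\partial_{\bx}B .
\]
This is constant for all solutions $f$ if and only if $C=-A'$ and $A''=AK$. Conversely, any conformal solution $A$ of $A''=AK$ gives an invariant connection with $B=-A'\bx$.

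Write $S=A^{-1}A'=(a'/a)\mathbf 1+\Xi$, with $a=|A|$ and $\Xi$ skew. Then $A''=AK$ reads $K=S'+S^2$. The skew part of this equation gives $\Xi=\Omega/a^2$, and the symmetric part is \eqref{higher}. Given \eqref{higher}, take $A=a\exp(\Omega\int a^{-2}du)$.

Finally, let $\Omega^2=-\Pi$, with $\Pi$ a projector of rank two, and let $a^2=1+2u^2/m$. Then $K=a^{-4}\big(\frac2m\mathbf 1-\Pi\big)$ is trace-free, and it is non-zero for $m\ge3$.
\end{proof}

For constant $a$, the metrics \eqref{higher} are the known parallelisable plane waves \cite{FO}.

\section{Conclusion}\label{sec:concl}

The local symmetry algebras of four-dimensional teleparallel pp-waves are exactly the subalgebras of the Killing algebra, apart from those that contain the Heisenberg algebra of a type N plane wave. The table lists the largest dimensions, using the case numbers of ref.~\cite{SG}. Each entry in the last column is an upper bound over all teleparallel connections, and is attained with $T=0$.

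\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Metric & Cases & $\dim\fg$ & Ref.~\cite{LM} & Maximum $d$\\
\hline
Not a plane wave & 1--9 and all others & $\le5$ & $\dim\fg$ (listed cases) & $\dim\fg$\\
Type N plane wave & 10 & 5 & 3 & 4\\
Type N, homogeneous & 11--14 & 6 & 4 & 5 if \eqref{crit} holds, otherwise 4\\
Type O & 15 & 6 & 4 & 6\\
Type O, homogeneous & 16, 17 & 7 & 5 & 7\\
\hline
\end{tabular}
\end{center}

Theorem~\ref{main} concerns generic points, and we have not studied extension across singular orbits such as a rotation axis. We also do not claim $T=0$ for all the connections in part (c), whose purpose is to remove extra symmetries. The explicit families \eqref{G4} and \eqref{G5} do have $T=0$, so they provide $F(T)$ backgrounds with the same metric and different symmetry groups. A natural next step is to compare their perturbations, and to find which of them solve the equations of New General Relativity.

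\end{document}
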